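\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathrm{P_b}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\ev{\mathrm{e}}
\def\od{\mathrm{o}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Cavity Recursion for the Finite-Length Correction to Density Evolution on the Binary Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study belief propagation (BP) decoding of standard irregular low-density parity-check (LDPC) ensembles on the binary erasure channel with erasure probability $\epsilon$.
After $t$ iterations, the bit error probability at blocklength $n$ differs from the prediction of density evolution by $\alpha(\epsilon,t)/n+O(n^{-2})$.
Mori, Tanaka, Kasai, and Sakaniwa evaluated $\alpha(\epsilon,t)$ by means of 24 recursively defined functions for cycle-free neighborhoods and a sum over six types of single-cycle neighborhoods.
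We prove the expansion and evaluate its coefficient by a single induction in which no neighborhood is enumerated.
The result is a set of four linear recursions, valid for every ensemble and every $t$, with an error term uniform in $\epsilon$.
Their fixed point gives the limit of $\alpha(\epsilon,t)$ as $t\to\infty$ for irregular ensembles, which those authors left open.
\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{ow-density} parity-check (LDPC) codes achieve the capacity of the binary erasure channel (BEC) under \textit{belief propagation} (BP) decoding~\cite{LMSSS}.
Their design rests on \textit{density evolution}~\cite{RU}, which describes the decoder at infinite blocklength.
The subject of this paper is the first correction to that description.

We write $\Pb(n,\epsilon,t)$ for the average fraction of bits that remain erased after $t$ iterations when a random code of blocklength $n$ is used on the BEC($\epsilon$).
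For $t=\infty$, an exact analysis by stopping sets is available~\cite{DPTRU}, but its cost grows with $n$.
Asymptotic methods avoid this cost.
They give the $n^{-1}$ term in the error floor~\cite{DRU,Mon} and a scaling law in the waterfall region~\cite{AMRU,AMU}.
These results assume that the decoder runs until it makes no further progress.

For fixed $t$, Mori, Tanaka, Kasai, and Sakaniwa~\cite{MTKS}, following~\cite{MKSS,MTKS09}, established the expansion
\begin{equation}
\Pb(n,\epsilon,t)=\Pb(\infty,\epsilon,t)+\frac{\alpha(\epsilon,t)}{n}+O\left(\frac1{n^2}\right).\label{eq:exp}
\end{equation}
Their main result is a recursive evaluation of $\alpha(\epsilon,t)$ for arbitrary irregular ensembles.
They write $\alpha=\beta+\gamma$, according to whether the neighborhood of a bit has no cycle or one cycle.
The part $\beta$ is obtained from 24 derivatives of generating functions.
The part $\gamma$ is obtained by sorting neighborhoods into six types and summing over the position and the length of the cycle.
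The two parts may grow exponentially in $t$ and nearly cancel, and the limit of their sum was found only for regular ensembles.
We know of no later derivation.

In this paper, we evaluate $\alpha(\epsilon,t)$ without this decomposition.
We follow the joint moments of messages in a decoder in which a few nodes are \textit{frozen}, that is, send only erasures.
An exact identity reduces these moments to moments of the same kind half an iteration earlier.
To order $n^{-1}$, they are all described by a shift of the mean and one covariance.
Cycles of every type and length enter through one event, namely that two sockets are matched to the same node.

Several ingredients have precedents.
The Boolean form of the decoder is that of the And-Or tree analysis~\cite{LMS}.
Holding a node in its initial state is the cavity construction for irreversible dynamics~\cite{KN,LMZ}.
Montanari and Rizzo~\cite{MR} corrected the Bethe approximation for spin models by pair correlations of cavity variables, which they obtained from linear response.
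Recursions in which a covariance drives a bias of order $n^{-1}$ through a second derivative occur in the refined mean-field approximation~\cite{GLM}.
What we add is the identity for several messages at once (Lemma~\ref{lem:freeze}) and an induction hypothesis that closes on the LDPC ensemble (Lemma~\ref{lem:mom}).
No result of the cited papers is assumed.

Section~\ref{sec:prel} fixes the notation.
Section~\ref{sec:main} contains the main theorem and its entire proof.
Section~\ref{sec:lim} gives the limit $t\to\infty$, Section~\ref{sec:ex} compares the formulas with direct counts, and Section~\ref{sec:conc} concludes.
Appendix~\ref{app:parts}, on which nothing else depends, recovers the separate expressions for $\beta$ and $\gamma$ stated in~\cite{MTKS}.

\section{Preliminaries}\label{sec:prel}
\subsection{Irregular LDPC code ensembles}
Let the polynomials $\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_j\rho_jx^{j-1}$ be the variable and check degree distributions from the edge perspective.
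Let $L(x)=\sum_iL_ix^i$ be the variable degree distribution from the node perspective.
There are $n$ variable nodes, and each side of the Tanner graph has $E=nL'(1)$ sockets.
We regard a node $u$ as the set of its sockets, so that $|u|$ is its degree.
The edges form a uniformly random perfect matching between the two sides.
Two matched sockets are called \textit{partners}.
The blocklength tends to infinity through values for which all node counts are integers.

\subsection{BP decoding}
Time is counted in \textit{steps} $k=0,1,\dotsc$, two steps making one iteration.
For even $k$, let $\cN_k$ be the set of variable nodes and $\sigma_k:=1$.
For odd $k$, let $\cN_k$ be the set of check nodes and $\sigma_k:=0$.

At step $k$, every socket $s$ of a node in $\cN_k$ receives a message $M_k(s)\in\{0,1\}$.
The value $1$ means ``erased'' for even $k$ and ``known'' for odd $k$.
Put $\chi_u:=0$ if $u$ is a variable node not erased by the channel, and $\chi_u:=1$ for all other nodes.
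Both update rules of BP then have the same form: $M_0\equiv1$ and
\begin{equation}
1-M_{k+1}(s)=\chi_u\prod_{s'\in u\setminus\{s^*\}}M_k(s')\label{eq:bp}
\end{equation}
where $s^*$ is the partner of $s$ and $u$ is the node containing $s^*$.
A variable node $v$ is erased after $t$ iterations if and only if $\chi_v\prod_{s\in v}M_{2t}(s)=1$.

\subsection{Density evolution}
Let $\epsilon_u:=\mathbb{E}[\chi_u]$, which is $\epsilon$ for a variable node and $1$ for a check node.
Define
\begin{equation*}
a_u(w):=\epsilon_uw^{|u|-1},\qquad
\av{\phi(u)}_k:=\frac1E\sum_{u\in\cN_k}|u|\,\phi(u).
\end{equation*}
The average $\av{\cdot}_k$ weights the degrees by $\lambda_i$ or $\rho_j$.
Hence $h_k(w):=\av{a_u(w)}_k$ equals $\epsilon\lambda(w)$ for even $k$ and $\rho(w)$ for odd $k$.
Density evolution is the sequence
\begin{equation*}
w_0:=1,\qquad w_{k+1}:=1-h_k(w_k).
\end{equation*}
In the notation of~\cite{MTKS}, $w_{2t}=P_\epsilon(t)$ and $w_{2t-1}=1-Q_\epsilon(t)$.
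In a formula for step $k$, the polynomials $a_u$, $h_k$ and their derivatives are evaluated at $w_k$ unless an argument is shown.

\section{Main result}\label{sec:main}
\subsection{The recursive formulas}
Define $\theta_k(u)$ for every node $u$, and $\eta_k$, $c_k$, $b_k$, all equal to $0$ at $k=0$, by
\begin{align}
\theta_{k+1}(u)&=-h_k'\theta_k(u)-|u|(\sigma_k-a_u)\mathbf{1}\{u\in\cN_k\}\label{eq:theta}\\
\eta_{k+1}&=-h_k'\eta_k+\sigma_k-h_k\label{eq:eta}\\
c_{k+1}&=(h_k')^2c_k+2h_k'\av{r_k(u)a_u}_k\nonumber\\
&\quad+\sigma_kh_k'+h_k^2-\av{|u|a_u^2}_k\label{eq:c}\\
b_{k+1}&=-h_k'b_k-\tfrac12h_k''c_k-\av{r_k(u)a_u'}_k\label{eq:b}
\end{align}
where $r_k(u):=\theta_k(u)+\eta_k$.
The value $\theta_k(u)$ depends on $u$ only through its side and its degree.
The recursions therefore do not involve $n$, and $2t$ steps take $O(t)$ arithmetic operations.

\begin{theorem}\label{thm:main}
For every $(\lambda(x),\rho(x))$-irregular ensemble and every fixed $t\ge0$, the expansion~\eqref{eq:exp} holds uniformly in $\epsilon\in[0,1]$, with $\Pb(\infty,\epsilon,t)=\epsilon L(w_{2t})$ and
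\begin{equation}
\alpha(\epsilon,t)=h_{2t}b_{2t}+\tfrac12h_{2t}'c_{2t}+\av{\theta_{2t}(u)a_u}_{2t}.\label{eq:alpha}
\end{equation}
\end{theorem}

The proof will show what the four sequences mean.
In units of $1/E$, $b_k$ is the bias of a message and $c_k$ is the covariance of two messages.
Freezing a node $u$ shifts the mean by $\theta_k(u)$, and prescribing an edge between frozen nodes shifts it by $\eta_k$.

\subsection{Frozen nodes}
For a set $S$ of nodes, let $M_k^S$ be the messages of the decoder in which the nodes of $S$ always send erasures.
That is, the right-hand side of~\eqref{eq:bp} is replaced by $\sigma_k$ when $u\in S$.
These messages do not depend on $\chi_u$ for $u\in S$.
The updates are monotone and start from erasures, so a message that is erased at step $k$ was also erased at steps $k-2,k-4,\dotsc$.

The following lemma holds for every graph and every channel output.
We use the convention $0^0=1$.

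\begin{lemma}\label{lem:freeze}
(a) If $k$ is even and $U$ is a set of variable nodes, then $\prod_{u\in U}\bigl(\chi_u\prod_{s\in u}M_k^S(s)\bigr)$ does not change when $S$ is replaced by $S\cup U$.

(b) Let $A$ be a set of sockets of nodes in $S\cap\cN_{k+1}$, and let $A^*$ be the set of their partners.
Let $U$ be the set of nodes outside $S$ that meet $A^*$, and let $B$ be the set of sockets of these nodes that are not in $A^*$.
Then
\begin{equation*}
\prod_{s\in A}\bigl(1-M^S_{k+1}(s)\bigr)
=\sigma_k^{|A|-|U|}\prod_{u\in U}\chi_u\prod_{s\in B}M_k^{S\cup U}(s).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
(a) Suppose that the product is $1$ in one of the two decoders.
In that decoder, the nodes of $U$ are erased by the channel and receive only erasures up to step $k$.
On such inputs, they send erasures whether they are frozen or not.
By induction on the step, the two decoders agree up to step $k$.

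(b) Let $k$ be even.
The sockets of $A^*$ receive the value $1$ in both decoders, and a partner in a frozen node contributes the factor $\sigma_k=1$.
By~\eqref{eq:bp}, the two sides are the two products compared in (a).

Let $k$ be odd.
The sockets of $A^*$ now always receive $0$.
If $|A|>|U|$, then a socket of $A^*$ lies in a frozen check node, or two of them lie in the same check node.
In either case both sides vanish.
If $|A|=|U|$, then each $u\in U$ has exactly one socket in $A^*$, and hence sends only erasures through its other sockets.
Freezing $U$ can thus alter only the messages entering $A$, which the frozen nodes ignore.
So $M_k^S=M_k^{S\cup U}$ on $B$, and the identity follows from~\eqref{eq:bp}.
\end{IEEEproof}

\subsection{Joint moments of messages}
Let $F$ be a partial matching between variable sockets and check sockets, all belonging to nodes of $S$.
A socket not covered by $F$ is \textit{free}.
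We write $\mathbb{E}_F$ for the expectation over the graph and the channel, given that the graph contains $F$.
Under this condition, the free sockets are matched uniformly.
Put
\begin{equation*}
\mu_k(S,F):=b_k+|F|\eta_k+\sum_{u\in S}\theta_k(u)
\end{equation*}
and define a linear functional on polynomials $\psi(w)$ by
\begin{equation*}
\cD_k^{\mu}[\psi]:=\psi(w_k)+\frac1E\Bigl(\mu\psi'(w_k)+\frac{c_k}2\psi''(w_k)\Bigr).
\end{equation*}

\begin{lemma}\label{lem:mom}
If $A$ is a set of $m$ free sockets of nodes in $S\cap\cN_k$, then
\begin{equation*}
\mathbb{E}_F\Bigl[\prod_{s\in A}M_k^S(s)\Bigr]=\cD_k^{\mu_k(S,F)}[w^m]+O(E^{-2})
\end{equation*}
where the implied constant depends only on $k$, $|S|$ and the degree distributions.
\end{lemma}
\begin{IEEEproof}
Both $m$ and $|F|$ are $O(|S|)$, and all coefficients below are polynomials in $\epsilon$.
Every error term will therefore have the stated uniformity.

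For $k=0$, both main terms equal $1$.
Assume the claim for $k$, and let $A$ be a set of $m$ free sockets of nodes in $S\cap\cN_{k+1}$.
It suffices to show that
\begin{multline}
\mathbb{E}_F\Bigl[\prod_{s\in A}\bigl(1-M_{k+1}^S(s)\bigr)\Bigr]\\
=\cD_{k+1}^{\mu_{k+1}(S,F)}[(1-w)^m]+O(E^{-2}).\label{eq:goal}
\end{multline}
Indeed, the functional does not depend on $A$, so inclusion--exclusion over the subsets of $A$ then gives the claim for $k+1$.
We drop the subscript $k$ and write $\mu:=\mu_k(S,F)$.

The partners of the sockets in $A$ form a uniform tuple $(s_1,\dotsc,s_m)$ of distinct free sockets.
Let $u_i$ be the node containing $s_i$, and let $X$ be the expectation in~\eqref{eq:goal} given this tuple as well.
Apply Lemma~\ref{lem:freeze}(b), and then the induction hypothesis to $S\cup U$ and to $F$ enlarged by the $m$ new edges.
This gives
\begin{equation}
X=\sigma^{m-|U|}\Bigl(\prod_{u\in U}\epsilon_u\Bigr)\cD^{\tilde\mu}[w^{|B|}]+O(E^{-2})\label{eq:X}
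\end{equation}
with $\tilde\mu=\mu+m\eta+\sum_{u\in U}\theta(u)$.

It remains to average~\eqref{eq:X}.
Set $X:=0$ for tuples with a repeated socket, and let $\mathbf{E}$ be the average over $m$ \textit{independent} uniform free sockets of nodes in $\cN_k$.
Dividing by the probability of no repetition, we see that the left-hand side of~\eqref{eq:goal} is
\begin{equation}
\Bigl(1+\frac1E\binom m2\Bigr)\mathbf{E}[X]+O(E^{-2}).\label{eq:iid}
\end{equation}
We compare $X$ with the product $X_0$ whose $i$-th factor is $\sigma$ if $u_i\in S$ and $a_{u_i}$ otherwise.
These factors are independent, with mean
\begin{equation*}
\frac{Eh+\sum_{u\in S\cap\cN_k}|u|(\sigma-a_u)-|F|\sigma}{E-|F|}.
\end{equation*}
With $\nu:=\sum_{u\in S\cap\cN_k}|u|(\sigma-a_u)-|F|(\sigma-h)$, it follows that
\begin{equation}
\mathbf{E}[X_0]=h^m+\frac1E\,mh^{m-1}\nu+O(E^{-2}).\label{eq:X0}
\end{equation}
Up to $O(E^{-2})$, two kinds of tuples contribute to $\mathbf{E}[X-X_0]$.

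\textit{1) The nodes $u_i$ are distinct and outside $S$.}
Here $\tilde\mu=\mu+\sum_ir(u_i)$.
With $\Pi(w):=\prod_ia_{u_i}(w)$, \eqref{eq:X} reads
\begin{equation*}
X-X_0=\frac1E\Bigl(\tilde\mu\Pi'+\frac c2\Pi''\Bigr)+O(E^{-2}).
\end{equation*}
This case has probability $1-O(E^{-1})$, and the law of each $u_i$ is within $O(E^{-1})$ of $\av{\cdot}$ in total variation.
We may therefore average the right-hand side over independent nodes with law $\av{\cdot}$.
The contribution is
\begin{equation}
\frac1E\Bigl(\mu(h^m)'+m\bigl(\av{r(u)a_u}h^{m-1}\bigr)'+\frac c2(h^m)''\Bigr)\label{eq:one}
\end{equation}
where $r(u)$ is a constant under differentiation in $w$.

\textit{2) The nodes are outside $S$, and exactly one pair of them coincides.}
Let $u$ be the common node.
For each of the $|u|^2$ choices of the two sockets, the pair gives the factor $a_u^2$ in $X_0$.
In the leading term of $X$, it gives $\sigma\epsilon_uw_k^{|u|-2}$ for $|u|(|u|-1)$ choices and $0$ for the others.
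The differences add up to $|u|(\sigma a_u'-|u|a_u^2)$.
Each choice has probability $E^{-2}+O(E^{-3})$, and the other factors average to $h^{m-2}+O(E^{-1})$.
Summing over $u$ and over the pair, we obtain the contribution
\begin{equation}
\frac1E\binom m2h^{m-2}\bigl(\sigma h'-\av{|u|a_u^2}\bigr).\label{eq:two}
\end{equation}

The remaining tuples are negligible.
Those with distinct nodes, not all outside $S$, have probability $O(E^{-1})$, and $X-X_0=O(E^{-1})$ for them by~\eqref{eq:X}.
All others together have probability $O(E^{-2})$.

By \eqref{eq:iid}--\eqref{eq:two}, the left-hand side of~\eqref{eq:goal} is, up to $O(E^{-2})$,
\begin{align*}
&h^m+\frac{mh^{m-1}}E\Bigl\{h'\mu+\tfrac12h''c+\av{r(u)a_u'}+\nu\Bigr\}\\
&\quad+\binom m2\frac{h^{m-2}}E\Bigl\{(h')^2c+2h'\av{r(u)a_u}\\
&\hspace{10em}+\sigma h'+h^2-\av{|u|a_u^2}\Bigr\}.
\end{align*}
The first expression in braces is $-\mu_{k+1}(S,F)$ by \eqref{eq:theta}, \eqref{eq:eta} and~\eqref{eq:b}.
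The second is $c_{k+1}$ by~\eqref{eq:c}.
Since $h=1-w_{k+1}$, this is~\eqref{eq:goal}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:freeze}(a), a variable node $v$ may be frozen when we decide whether it remains erased.
Apply Lemma~\ref{lem:mom} with $k=2t$, $S=\{v\}$, $F=\emptyset$ and $A=v$.
The erasure probability of $v$ is then
\begin{equation*}
\epsilon w_{2t}^{|v|}+\frac{|v|}E\Bigl(\bigl(b_{2t}+\theta_{2t}(v)\bigr)a_v+\frac{c_{2t}}2a_v'\Bigr)+O(E^{-2}).
\end{equation*}
Summing over $v$ and dividing by $n$ gives \eqref{eq:exp} and~\eqref{eq:alpha}.
\end{IEEEproof}

\section{The limit of $\alpha(\epsilon,t)$}\label{sec:lim}
The sequences $w_{2t}$ and $1-w_{2t-1}$ are nonincreasing.
Let $P$ and $Q$ be their limits, and put $\bar P:=1-P$ and $\bar Q:=1-Q$.
Define
\begin{align*}
p&:=\epsilon\lambda'(P),&p'&:=\epsilon\lambda''(P),\\
q&:=\rho'(\bar Q),&q'&:=\rho''(\bar Q)
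\end{align*}
and $\Delta:=1-pq$.
The product $pq$ is the slope of density evolution at its limit.
Let
\begin{align*}
\Lambda(z)&:=\epsilon^2\bigl(\lambda(z^2)+z^2\lambda'(z^2)-\lambda(z)^2\bigr)\\
\Gamma(z)&:=\rho(z^2)+z^2\rho'(z^2)-\rho(z)^2.
\end{align*}
The same two expressions occur in the scaling parameter of~\cite{AMU}.
Below, $\Lambda$ and $\Lambda'$ are evaluated at $P$, and $\Gamma$ and $\Gamma'$ at $\bar Q$.
The next theorem is proved in Appendix~\ref{app:lim}.

\begin{theorem}\label{thm:lim}
For every irregular ensemble and every $\epsilon$ with $pq<1$, the coefficient $\alpha(\epsilon,t)$ converges as $t\to\infty$ to
\begin{equation*}
\alpha(\epsilon,\infty)=Qb_\ev+\frac p2c_\ev+\frac q\Delta(Q\bar Q+pP-\Lambda)
\end{equation*}
where
\begin{align*}
c_\ev&=\frac{2q\bar P\bar Q+pq^2(2P-1)-q^2\Lambda-\Gamma}{\Delta^2}\\
c_\od&=\frac{p(1-2Q\bar P)-\Lambda-p^2\Gamma}{\Delta^2}\\
b_\ev&=\frac{qp'c_\ev-q'c_\od}{2\Delta}\\
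&\quad+\frac{q^2(p+p'P-\Lambda'/2)-q(\bar Q+p\bar P)+p\Gamma'/2}{\Delta^2}.
\end{align*}
\end{theorem}

The proof also shows that the four sequences stay bounded when $pq<1$.
The exponentially large terms that cancel in $\beta+\gamma$ thus do not arise.

If $P=Q=0$, then $\Lambda=0$, $\Gamma=q$ and $c_\ev=q/\Delta$.
Hence
\begin{equation*}
\alpha(\epsilon,\infty)=\frac12\,\frac{\epsilon\lambda'(0)\rho'(1)}{1-\epsilon\lambda'(0)\rho'(1)}
\end{equation*}
which is the error-floor coefficient of~\cite{DRU}, found there with the limits in the opposite order.

For a regular ensemble, one has
\begin{align*}
\Lambda&=pPQ,&\Lambda'&=2p^2P,&PQp'&=p(pP-Q),\\
\Gamma&=q\bar P\bar Q,&\Gamma'&=2q^2\bar Q,&\bar P\bar Qq'&=q(q\bar Q-\bar P).
\end{align*}
Substitution gives
\begin{multline*}
\alpha(\epsilon,\infty)=\frac1{2\Delta}\Bigl(pq+\frac{Qq^2p'}\Delta\Bigr)\Bigl(\frac{P-Q}\Delta+1-PQ\Bigr)\\
+\frac{Qpq'}{2\Delta^2}\Bigl(\frac{Q-P}\Delta+\bar P\bar Q\Bigr)
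\end{multline*}
which is~\cite[Theorem~3]{MTKS}.

\section{Calculations for two ensembles}\label{sec:ex}
When $\rho(x)=x$, the components of the graph are paths and cycles, so the formulas can be checked by hand.

First let $\lambda(x)=x$, and put $\tau:=\sum_{j=0}^{t-1}\epsilon^j$.
The recursions give $b_{2t}=t\epsilon^t-\tau$, $c_{2t}=(1-\epsilon^t)\tau$, and $\theta_{2t}(v)=-2b_{2t}$ for a variable node $v$.
Therefore
\begin{equation*}
\alpha(\epsilon,t)=\frac12\sum_{j=1}^{2t}\bigl(\epsilon^j-\epsilon^{2t+1}\bigr).
\end{equation*}
A direct count gives the same value.
A bit lies on a cycle of $j\le2t$ bits with probability $1/(2n)+O(n^{-2})$, and its erasure probability is then $\epsilon^j$ instead of $\epsilon^{2t+1}$.

Next let $\lambda(x)=(1+x)/2$ and $\epsilon=1/2$.
Theorem~\ref{thm:lim} gives $c_\ev=46/81$, $b_\ev=-20/27$ and $\alpha(\epsilon,\infty)=19/108$.
For fixed $j$, up to $O(E^{-1})$, the expected number of cycles with $j$ bits is $2^{-j}/(2j)$, and that of path components with $j+2$ bits is $2^{-j-3}(E-j^2+4j-1)$.
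Weighting the constant terms by the size of the component and the probability that it is wholly erased yields
\begin{equation*}
\frac12\sum_{j\ge1}\frac1{4^j}+\frac1{32}\sum_{j\ge0}\frac{(j+2)(-j^2+4j-1)}{4^j}=\frac{19}{108}.
\end{equation*}

\section{Conclusion}\label{sec:conc}
The coefficient $\alpha(\epsilon,t)$ is determined by four linear recursions that run alongside density evolution.
One identity and one induction prove this for all irregular ensembles, together with uniformity in $\epsilon$.
The limit $\alpha(\epsilon,\infty)$ follows from the fixed point of the recursions.

Two questions raised in~\cite{MTKS} remain.
The first is why the expansion is accurate at short blocklengths; we have not controlled the growth of the remainder with $t$.
The second is the extension to other channels, where the monotonicity behind Lemma~\ref{lem:freeze} is not available.

\appendices

\section{Proof of Theorem~\ref{thm:lim}}\label{app:lim}
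A sequence satisfying $x_{t+1}=g_tx_t+y_t$ converges if $y_t$ converges and $g_t\to g$ with $|g|<1$.
Two consecutive steps of each of \eqref{eq:theta}--\eqref{eq:b} have this form, with $g=(pq)^2$ for~\eqref{eq:c} and $g=pq$ for the others.
In each case $y_t$ involves only density evolution and the sequences listed earlier.
Hence all four sequences converge along even $k$ and along odd $k$.
We mark the limits by the subscripts $\ev$ and $\od$.

The limits of $(h_k,h_k',h_k'')$ are $(Q,p,p')$ for even $k$ and $(\bar P,q,q')$ for odd $k$.
From \eqref{eq:theta} and~\eqref{eq:eta}, for a variable node $v$ and a check node $u$,
\begin{align*}
\Delta\theta_\ev(v)&=q|v|(1-a_v),&\Delta\eta_\ev&=-q\bar Q-\bar P,\\
\Delta\theta_\od(u)&=-p|u|a_u,&\Delta\eta_\od&=\bar Q+p\bar P.
\end{align*}
We have $\av{|u|a_u(z)}_k=(zh_k(z))'$, and $\av{|u|a_u(z)^2}_k-h_k(z)^2$ equals $\Lambda(z)$ for even $k$ and $\Gamma(z)$ for odd $k$.
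These identities and their derivatives give
\begin{align*}
\Delta\av{\theta a}_\ev&=q(Q\bar Q+pP-\Lambda)\\
\Delta\av{ra}_\ev&=q(pP-\Lambda)-Q\bar P\\
\Delta\av{ra'}_\ev&=q(p+p'P-\Lambda'/2)-p\bar P\\
\Delta\av{ra}_\od&=\bar P\bar Q-p\Gamma\\
\Delta\av{ra'}_\od&=q\bar Q-p\Gamma'/2.
\end{align*}
In the limit, \eqref{eq:c} and two steps of~\eqref{eq:b} become
\begin{align*}
c_\od&=p^2c_\ev+2p\av{ra}_\ev+p-\Lambda\\
c_\ev&=q^2c_\od+2q\av{ra}_\od-\Gamma\\
\Delta b_\ev&=\tfrac12(qp'c_\ev-q'c_\od)+q\av{ra'}_\ev-\av{ra'}_\od.
\end{align*}
The values in the theorem are the unique solution of this linear system.
Passing to the limit in~\eqref{eq:alpha} completes the proof.

\section{The cycle-free and single-cycle components}\label{app:parts}
Choose a variable node uniformly as the root.
Its \textit{neighborhood} is the subgraph induced by the nodes at most $2t$ edges away.
Let $\beta$ and $\gamma$ be the coefficients of $n^{-1}$ in the probability that the root is erased after $t$ iterations and its neighborhood has no cycle or exactly one cycle, respectively.
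A breadth-first search reveals a bounded number of edges, each closing a cycle with conditional probability $O(n^{-1})$.
Two or more cycles thus occur with probability $O(n^{-2})$, and $\alpha=\beta+\gamma$.
By Theorem~\ref{thm:main}, either part determines the other.

For completeness, we derive both parts in the form given in~\cite{MTKS}.
The counting follows that paper, with Lemma~\ref{lem:freeze} replacing its analysis of the six types.

\subsection{Cycle-free neighborhoods}
Suppose that the search has revealed $l$ edges and $v$ variable nodes of degree $i$.
The next check socket leads to a new variable node of degree $i$ with probability $(E\lambda_i-iv)/(E-l)$, and likewise with the sides exchanged.
Consider an ordered tree with $K$ edges, $V_i$ variable nodes of degree $i$ and $C_j$ check nodes of degree $j$.
Up to $O(E^{-2})$, its probability is its limiting probability times
\begin{equation*}
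1+\frac1E\biggl[\binom K2-\sum_i\frac i{\lambda_i}\binom{V_i}2-\sum_j\frac j{\rho_j}\binom{C_j}2\biggr]
\end{equation*}
where the sums run over the degrees present in the ensemble.

Mark variable nodes of degree $i$ by $y_i$ and check nodes of degree $j$ by $z_j$.
Let $\hat h_k(w)$ be $\sum_i\lambda_iy_iw^{i-1}$ for even $k$ and $\sum_j\rho_jz_jw^{j-1}$ for odd $k$.
In the limiting random tree, let $Z_k$ be the expected product of the marks in the first $k$ generations behind a socket of a node in $\cN_k$.
Let $W_k$ be the same expectation with the additional factor $M_k$.
Independence of the subtrees and~\eqref{eq:bp} give $Z_0=W_0=1$ and
\begin{equation}
Z_{k+1}=\hat h_k(Z_k),\quad W_{k+1}=Z_{k+1}-\epsilon^{\sigma_k}\hat h_k(W_k).\label{eq:ZW}
\end{equation}
The generating function of trees with an erased root is $\Phi:=\epsilon\sum_iL_iy_iW_{2t}^i$.
Since a tree has $K+1$ nodes,
\begin{multline*}
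\beta=\frac1{2L'(1)}\biggl[\frac{\partial^2}{\partial x^2}\frac{\Phi|_{y_i=z_j=x}}x\\
-\sum_i\frac i{\lambda_i}\frac{\partial^2\Phi}{\partial y_i^2}-\sum_j\frac j{\rho_j}\frac{\partial^2\Phi}{\partial z_j^2}\biggr]
\end{multline*}
with all variables finally set to $1$.
This is~\cite[Theorem~1]{MTKS}.
Its 24 functions are the first and second derivatives of $Z_{2t}$, $Z_{2t-1}$, $W_{2t}$ and $W_{2t-1}$ in $x$, $y_i$ and $z_j$, and their recursions are the chain rule applied to~\eqref{eq:ZW}.

\subsection{Single-cycle neighborhoods}
For $1\le\ell\le k\le2t$, a \textit{core} of shape $(k,\ell)$ is a path of $2t-k$ edges from the root to a \textit{junction}, together with a cycle of $2\ell$ edges that meets the path only at the junction.
A tree neighborhood has no core, a single-cycle neighborhood has exactly one, and every neighborhood has a bounded number.
Up to $O(n^{-2})$, we may therefore count cores with an erased root.

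Let $(\kappa_j,\tilde\kappa_j)$ be $(\lambda'(1),\lambda''(1))$ for even $j$ and $(\rho'(1),\rho''(1))$ for odd $j$.
A core has as many edges as nodes, and its cycle has two orientations.
Choosing sockets along it, we find that the expected number of cores with prescribed degrees is $(1+O(E^{-1}))/(2E)$ times a product of node weights.
A non-root variable node of degree $d$ has weight $\lambda_d(d-1)$, or $\lambda_d(d-1)(d-2)$ at the junction, and check nodes have $\rho_d$ in place of $\lambda_d$.
The root has weight $L_dd$, or $L_dd(d-1)$ at the junction.
The sum over the degrees is $\omega(k,\ell)/n+O(n^{-2})$, where
\begin{equation*}
\omega(k,\ell):=\begin{cases}
\frac12(\kappa_0\kappa_1)^\ell,&k=2t\\
\frac12\tilde\kappa_k\kappa_{k-1}^\ell\kappa_k^{\ell-1}\prod_{j=k+1}^{2t-1}\kappa_j,&k<2t.
\end{cases}
\end{equation*}
Shapes with $\omega(k,\ell)=0$ are omitted below.

Under the normalized weights, the degrees in the core are independent.
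Up to an error $O(n^{-1})$, its other sockets lead to independent trees, each delivering $M_j=1$ with probability $w_j$.
Call a core node $u$ \textit{open} at step $j$ if $\chi_u=1$ and all its trees deliver $M_j=1$.
This has probability $\tilde\pi_j:=h_j''/\tilde\kappa_j$ for a non-root junction, $h_j$ for a root that is not the junction, and $\pi_j:=h_j'/\kappa_j$ in all other cases.
Put $T_j(z):=1-\pi_jz$ for $j\ge0$, and $T_j\equiv1$ for $j<0$.

Consider a path of $2\ell-1$ cycle nodes other than the junction, attached at both ends to frozen nodes of $\cN_k$.
By~\eqref{eq:bp}, the message delivered at a given end at step $k$ equals $1$ with probability
\begin{equation*}
I(k,\ell):=T_{k-1}\circ\dots\circ T_{k-2\ell+1}(1-\sigma_k).
\end{equation*}
Let $J(k,\ell)$ be the probability that both end messages equal $1$, and $\bar J(k,\ell)$ the probability that both equal $0$.
Inclusion--exclusion and Lemma~\ref{lem:freeze}(b) with $|A|=2$ give
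\begin{align*}
J(k,\ell)&=2I(k,\ell)-1+\bar J(k,\ell)\\
\bar J(k,\ell)&=\begin{cases}\sigma_{k-1}\pi_{k-1},&\ell=1\\ \pi_{k-1}^2J(k-1,\ell-1),&\ell\ge2.\end{cases}
\end{align*}
Now freeze the root by Lemma~\ref{lem:freeze}(a), and then the successive nodes up to the junction by Lemma~\ref{lem:freeze}(b) with $|A|=1$.
We obtain
\begin{multline*}
\gamma=\sum_{\ell=1}^{2t}\omega(2t,\ell)\pi_{2t}J(2t,\ell)
+h_{2t}\sum_{k=1}^{2t-1}\sum_{\ell=1}^{k}\omega(k,\ell)\\
\times T_{2t-1}\circ\dots\circ T_{k+1}\bigl(1-\tilde\pi_kJ(k,\ell)\bigr)
\end{multline*}
where an empty composition is the identity.

This is~\cite[Theorem~2]{MTKS}, term by term.
The functions $g(t,s,\cdot)$ and $1-f(t,s,\cdot)$ used there are $T_{2t-1}\circ\dots\circ T_{2t-2s}$ and $T_{2t}\circ\dots\circ T_{2t-2s+2}$ at the arguments that occur.
The functions $G_1(t,s)$, $G_2(t,s)$ and $G_3(t,s)$ are $J(2t,s+1)$, $\bar J(2t+1,s+1)$ and $J(2t+1,s+1)$.
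The terms of the first sum are $F_r(t,\ell)$.
With $s_2=2t-k+\ell$, those of the second are $F_v(t,s_1,s_2)$ for $k=2t-2s_1$ and $F_c(t,s_1,s_2)$ for $k=2t-2s_1-1$.

\end{document}
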